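\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\Di}{\Delta_m}
\newcommand{\Dj}{\Delta_n}
\DeclareMathOperator{\coker}{coker}
\begin{document}

\title{Darboux transformations for the 9-point self-adjoint scheme and the
classification of Darboux covariant stencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The general self-adjoint 5-point and 7-point schemes on the square lattice are
known to possess Darboux transformations. We determine how far this property
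extends. We construct a Darboux transformation for the general self-adjoint
9-point scheme, which contains the two known ones as special cases. We then
prove that no other general self-adjoint scheme keeps its stencil under a
Darboux transformation, whatever the order of the transformation and the number
of generic solutions from which it is built. Without self-adjointness, a
Darboux transformation exists exactly when the convex hull of the stencil has
no interior lattice point. In particular, the general 5-point scheme has none.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of soliton theory rests on linear equations whose form is reproduced by a
Darboux transformation (DT). They are the linear problems of integrable
nonlinear equations, and their DTs generate both explicit solutions and
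transformations of surfaces \cite{MS,Eis}. In two dimensions there are two
classical prototypes. The Moutard transformation \cite{Mou} is built from one
solution of a self-adjoint equation. The fundamental transformation \cite{Eis}
is built from a solution of the equation and a solution of its adjoint.

On a lattice, the existence of a DT depends on the stencil, i.e.\ on the set of
points that the equation relates. The discrete theory began with the 4-point
scheme, for which both prototypes have analogues \cite{NS,DSM}, and whose
Darboux--Laplace transformations are known to be products of elementary ones
\cite{Sm}. Elliptic schemes were taken up by Nieszporski, Santini and Doliwa
\cite{NSD}, who found DTs for the general self-adjoint 5-point and 7-point
schemes. These are the cases $r=s=0$ and $r=0$ of the self-adjoint 9-point
scheme
\begin{equation}
\label{nine}
\begin{split}
\cL_9\psi_{m,n}:={}&a_{m,n}\psi_{m+1,n}+a_{m-1,n}\psi_{m-1,n}
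+b_{m,n}\psi_{m,n+1}+b_{m,n-1}\psi_{m,n-1}\\
&+r_{m,n}\psi_{m+1,n+1}+r_{m-1,n-1}\psi_{m-1,n-1}\\
&+s_{m,n-1}\psi_{m+1,n-1}+s_{m-1,n}\psi_{m-1,n+1}-f_{m,n}\psi_{m,n}=0,
\end{split}
\end{equation}
whose stencil is that of bilinear finite elements and of the compact
high-order Laplacians. Laplace transformations of the 7-point scheme were known
earlier \cite{ND}.

The results of \cite{NSD} led to a Toda system on the square lattice
\cite{SND}, and were later explained by restricting the discrete Moutard
equation to sublattices \cite{DGNS,DNS}. In the non-self-adjoint case,
Nieszporski \cite{N6} extended the fundamental transformation to the general
6-point scheme, with stencil $\{(i,j):i,j\ge0,\ i+j\le2\}$. The subject is
reviewed in \cite{DN}. As far as we know, the list of stencils has grown only
by examples, and no stencil has been shown to be excluded.

Consider therefore an arbitrary scheme with complex coefficients,
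\begin{equation}
\label{gen}
\cL\psi(x):=\sum_{q\in\cS}c_q(x)\,\psi(x+q)=0,\qquad x=(m,n)\in\Z^2,
\end{equation}
with a finite stencil $\cS\subset\Z^2$ not contained in a line. Let $N$ be the
convex hull of $\cS$, which we call the polygon of the scheme, and let $I$ be
the number of lattice points in the interior of $N$. Our results are the
following.
\begin{itemize}
\item The general self-adjoint 9-point scheme (\ref{nine}) has an explicit DT,
which specializes to both transformations of \cite{NSD}.
\item This completes the list. Up to a change of basis of $\Z^2$, the 5-point,
7-point and 9-point schemes are the only general self-adjoint schemes whose
stencil is preserved by a DT of Moutard type. If $I>1$, there is no such DT
even when the stencil is allowed to change.
\item The general non-self-adjoint scheme has a DT if and only if $I=0$. This
leaves the triangle of \cite{N6} and the schemes of first order in one
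variable. It excludes the general 5-point, 7-point and 9-point schemes.
\end{itemize}
The negative statements cover transformations of any finite order, with any
number of generic solutions and quadratures, and with coefficients that depend
on these data in an arbitrary way. They do not concern specially chosen
solutions or special families of coefficients, such as the algebro-geometric
5-point operators of \cite{OP} or the 10-point scheme derived in \cite{N6} from
the 7-point one.

Section \ref{S9} contains the DT of the 9-point scheme. In section \ref{SG} we
define DTs for an arbitrary stencil, state the obstruction to their existence
(Theorem \ref{obs}) and deduce the classification from it (Theorem
\ref{class}). Sections \ref{SH} and \ref{SN} prove the obstruction. Throughout,
$T_m,T_n$ are the unit shifts, $\Di=T_m-1$, $\Dj=T_n-1$, and $\cL^\dagger$ is
the formal adjoint of $\cL$ with respect to
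$\langle f,g\rangle=\sum_xf(x)g(x)$.

Several ingredients come from elsewhere. Section \ref{S9} follows the
conservation law method of \cite{NSD}, which is a form of harmonic conjugation
on planar networks \cite{Ken}, and was suggested by the sublattice approach of
\cite{DGNS}. The number $I$ is the genus of a generic curve with Newton polygon
$N$ \cite{Kh}, and Lemma \ref{cech} adapts the toric computation of this genus
to variable coefficients. The solutions supported in half-planes play a role
similar to that of zig-zag paths in periodic dimer models and resistor networks
\cite{GK,Geo}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{9-point self-adjoint operator and its Darboux transformation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{S9}

The two diagonals of a cell cross, so (\ref{nine}) is not a planar network and
has no obvious dual. We overcome this by sharing each vertical coefficient
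between the two adjacent cells:
\begin{equation}
\label{split}
b_{m,n}=\beta_{m,n}+\gamma_{m-1,n},\qquad
\beta_{m,n}\gamma_{m,n}=r_{m,n}s_{m,n}.
\end{equation}
If $r=0$ we take $\beta=0$. If $rs$ vanishes nowhere, (\ref{split}) is the
Riccati recurrence
$\beta_{m,n}=b_{m,n}-r_{m-1,n}s_{m-1,n}/\beta_{m-1,n}$ in each row. Its steps
are invertible M\"obius maps, so all but countably many values of $\beta_{0,n}$
give a finite, nowhere vanishing solution on the whole row.

Let $\theta$ be a nowhere vanishing solution of (\ref{nine}) and put
$u=\psi/\theta$. After $f$ is eliminated, $\theta\cL_9\psi$ at a point $x$ is
the sum, over the neighbours $y$ of $x$, of the currents
$c_{xy}\theta_x\theta_y(u_y-u_x)$, where $c_{xy}$ is the coefficient of the
link $xy$. The cell with lower left corner $(m,n)$ carries four links from its
bottom side to its top side. By (\ref{split}), their weights form a matrix of
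determinant zero:
\begin{equation}
\label{rank}
\begin{pmatrix}
\beta\,\theta_{m,n}\theta_{m,n+1}&r\,\theta_{m,n}\theta_{m+1,n+1}\\
s\,\theta_{m+1,n}\theta_{m,n+1}&\gamma\,\theta_{m+1,n}\theta_{m+1,n+1}
\end{pmatrix}
=w\begin{pmatrix}1-\lambda\\ \lambda\end{pmatrix}
\begin{pmatrix}1-\mu&\mu\end{pmatrix}.
\end{equation}
Here and below, omitted indices are $(m,n)$. Thus $w$ is the sum of the four
entries, $w\lambda$ is the sum of the second row, and $w\mu$ is the sum of the
second column. We also set
\begin{equation}
\label{kappa}
\kappa_{m,n}=a_{m,n}\theta_{m,n}\theta_{m+1,n}
+[w\lambda(1-\lambda)]_{m,n}+[w\mu(1-\mu)]_{m,n-1}
\end{equation}
and assume that $w$ and $\kappa$ vanish nowhere. We check in section \ref{SG}
that this holds for generic data. Finally, we introduce the operators
\[
P=(1+\mu\Di)T_n-(1+\lambda\Di),\qquad
Q=(T_m-\lambda\Di)-T_n^{-1}(T_m-\mu\Di).
\]

Let each of the four currents of a cell run along the boundary of the cell
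through its left side. This side then carries the total current
\[
J=wPu .
\]
The two currents that start at the lower right corner contribute
$-\lambda J+w\lambda(1-\lambda)\Di u$ to the bottom side. The two that end at
the upper right corner contribute $\mu J+w\mu(1-\mu)T_n\Di u$ to the top side.
Hence the edge from $(m,n)$ to $(m+1,n)$ carries the total current
\[
H=\kappa\Di u-\lambda J+T_n^{-1}(\mu J),
\]
and
\begin{equation}
\label{div}
\theta\cL_9\psi=(1-T_m^{-1})H+(1-T_n^{-1})J .
\end{equation}
So $\psi$ solves (\ref{nine}) if and only if there is a function $\alpha$ with
$\Di\alpha=J$ and $T_m(1-T_n^{-1})\alpha=-H$, that is, with
\begin{equation}
\label{CR}
\Di\alpha=wPu,\qquad \kappa\,\Di u=-Q\alpha .
\end{equation}

The system (\ref{CR}) is symmetric in $u$ and $\alpha$. Indeed, put
\begin{equation}
\label{prime}
w'=\frac1{\kappa_{m,n+1}},\quad \kappa'=\frac1w,\quad
\lambda'=1-\mu,\quad \mu'=1-\lambda_{m,n+1},\quad \theta'=\frac1\theta .
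\end{equation}
Then $P'=T_nQ$ and $Q'T_n=P$. Therefore (\ref{CR}) is the same as the primed
system for $u'=\alpha$ and $\alpha'=-T_nu$. Now define primed coefficients by
reading (\ref{rank}) and (\ref{kappa}) backwards, and apply (\ref{div}) to
them. It follows that
\begin{equation}
\label{DT9}
\psi'_{m,n}=\frac{\alpha_{m,n}}{\theta_{m,n}}
\end{equation}
\emph{solves a self-adjoint 9-point scheme $\cL_9'\psi'=0$, and that every
solution of this scheme is obtained in this way.} The new coefficients are
\begin{equation}
\label{new}
\begin{aligned}
r'&=\theta_{m,n}\theta_{m+1,n+1}\frac{\mu(1-\lambda_{m,n+1})}{\kappa_{m,n+1}},
\qquad
s'=\theta_{m+1,n}\theta_{m,n+1}\frac{(1-\mu)\lambda_{m,n+1}}{\kappa_{m,n+1}},\\
\beta'&=\theta_{m,n}\theta_{m,n+1}\frac{\mu\lambda_{m,n+1}}{\kappa_{m,n+1}},
\qquad
\gamma'=\theta_{m+1,n}\theta_{m+1,n+1}
\frac{(1-\mu)(1-\lambda_{m,n+1})}{\kappa_{m,n+1}},\\
a'&=\theta_{m,n}\theta_{m+1,n}\left(\frac1w-\frac{\mu(1-\mu)}{\kappa_{m,n+1}}
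-\frac{\lambda(1-\lambda)}{\kappa}\right),\qquad
b'=\beta'+\gamma'_{m-1,n},
\end{aligned}
\end{equation}
and $f'$ is fixed by $\cL_9'(1/\theta)=0$. The new scheme comes with its own
splitting, $\beta'\gamma'=r's'$. When the transformation is iterated, the
Riccati recurrence therefore has to be solved only once.

For $r=\beta=0$ we have $\lambda=1$, so that $r'=0$ and
\begin{equation}
\label{a7}
a'=\frac{a_{m,n+1}\,\theta_{m,n}\theta_{m+1,n}\theta_{m,n+1}\theta_{m+1,n+1}}
{w\,\kappa_{m,n+1}} .
\end{equation}
If also $s=0$, then $\mu=1$ and $s'=0$. Up to a shift of $\alpha$, these are
the 7-point and 5-point transformations of \cite{NSD}.

The transformation respects the Dirichlet problem. For finitely supported
$\psi$, summation by parts in (\ref{div}) gives
\[
-\langle\psi,\cL_9\psi\rangle=\sum_{m,n}\left[w(Pu)^2+\kappa(\Di u)^2\right].
\]
If the data are real and $w,\kappa>0$, the Dirichlet problem is thus uniquely
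solvable on every finite set, and by (\ref{prime}) the same holds for $\cL_9'$.
This is the case, for instance, when $a,\beta,\gamma,r,s,\theta$ are positive.

In the continuous limit, let $a,\beta,\gamma,r,s$ tend to smooth functions, and
denote by $A,B,S,\Theta,\Psi$ the limits of $a+r+s$, $b+r+s$, $r-s$, $\theta$,
$\psi$. Then $w\to\Theta^2B$, $\mu-\lambda\to S/B$ and
$\kappa\to\Theta^2(AB-S^2)/B$. With $U=\Psi/\Theta$, the system (\ref{CR})
becomes
\[
(\Theta\Psi'),_x=\Theta^2(BU,_y+SU,_x),\qquad
(\Theta\Psi'),_y=-\Theta^2(AU,_x+SU,_y).
\]
This is the DT given in \cite{NSD} for the equation
$(A\Psi,_x+S\Psi,_y),_x+(S\Psi,_x+B\Psi,_y),_y=F\Psi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operators with an arbitrary stencil and their Darboux transformations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{SG}

We call the scheme (\ref{gen}) \emph{regular} if $c_v(x)\ne0$ for all $x$ and
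all vertices $v$ of $N$. From now on all schemes are regular. Let $V$ and
$V^\dagger$ be the spaces of all solutions of $\cL\psi=0$ and
$\cL^\dagger\phi=0$ on $\Z^2$, and let $\F\subset\C$ be the countable field
generated by the coefficients of $\cL$.

We need two elementary facts. First, fix an integer linear form $\varrho$ that
is not constant on any side of $N$. A solution may be prescribed freely on the
strip $\min_N\varrho\le\varrho(x)<\max_N\varrho$. It is then determined line by
line, and only divisions by vertex coefficients occur. We call its values on
the strip its \emph{Cauchy data}.

Second, if $B$ is the set of lattice points of a bounded convex set, then the
space of restrictions of solutions to $B$ satisfies
\begin{equation}
\label{dimB}
\dim V|_B=|B|-|\{x:\ x+\cS\subset B\}| .
\end{equation}
Indeed, the finitely supported functions orthogonal to $V$ are the functions
$\cL^\dagger g$ with $g$ finitely supported. By regularity, the convex hull of
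the support of $\cL^\dagger g$ is that of the support of $g$ plus $N$.

Next we define the quadratures. Join each unordered pair of lattice points by a
lattice path, in a translation invariant way. Given functions $\psi$ and
$\phi$, send the current $\phi(x)c_q(x)\psi(x+q)$ from $x$ to $x+q$ along the
chosen path, for all $x$ and $q$. The resulting flow has divergence
$\phi\cL\psi-\psi\cL^\dagger\phi$. For $\psi\in V$ and $\phi\in V^\dagger$
there is therefore a \emph{potential} $\Omega(\psi,\phi)$, unique up to a
constant. It is a function on the cells, which we label by their lower left
corners, and its jump across an edge is the flow along that edge. If
$\cL=\cL^\dagger$, the flow is skew-symmetric in $\psi$ and $\phi$.

The \emph{data} of a transformation are solutions
$\theta_1,\dots,\theta_l\in V$ and $\phi_1,\dots,\phi_k\in V^\dagger$, with
$k+l\ge1$, and the integration constants
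$\omega_{ij}=\Omega(\theta_i,\phi_j)(0)$. We distinguish two kinds.
\begin{itemize}
\item \emph{Generic fundamental data.} The Cauchy data of all the $\theta_i$
and $\phi_j$, together with all the $\omega_{ij}$, are algebraically
independent over $\F$.
\item \emph{Generic Moutard data.} Here $\cL=\cL^\dagger$, $k=l$,
$\phi_i=\theta_i$ and $\omega_{ij}=-\omega_{ji}$. The Cauchy data of the
$\theta_i$, together with the $\omega_{ij}$ for $i>j$, are algebraically
independent over $\F$.
\end{itemize}
Data drawn independently from continuous distributions are generic with
probability one.

Let $\hat V$ be the space of tuples
$\hat\psi=(\psi,\Omega(\psi,\phi_1),\dots,\Omega(\psi,\phi_k))$ with
$\psi\in V$ and arbitrary integration constants. The data define elements
$\hat\theta_i\in\hat V$, whose span we denote by $\cK$. Put
$U_t(x)=x+[-t,t]^2$.

\begin{definition}
A DT of $\cL$ with the given data is a linear map $\cT$, with kernel $\cK$,
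from $\hat V$ onto the solution space $V'$ of a regular scheme $\cL'$, such
that for some $R$ and all $x$ and $t$:
\begin{enumerate}
\item[(i)] $\cT\hat\psi(x)$ depends only on the values of $\hat\psi$ in
$U_R(x)$;
\item[(ii)] if $\cT\hat\psi$ vanishes on $U_{t+R}(x)$, then $\hat\psi$
coincides on $U_t(x)$ with an element of $\cK$.
\end{enumerate}
\end{definition}

By (i), $\psi'=\cT\hat\psi$ is a combination of finitely many shifts of $\psi$
and of the potentials. The coefficients of this combination are arbitrary
functions on the lattice, so auxiliary nonlocal quantities such as $\beta$ in
(\ref{split}) are allowed. Condition (ii) says that, even locally, $\cT$
annihilates only the solutions from which it is built. In the examples it holds
because $\psi/\theta$ is recovered from $\psi'$ by a quadrature.

The \emph{general} scheme with stencil $\cS$ is one whose coefficients are
algebraically independent over $\mathbb Q$. For $0\in\cS=-\cS$, the
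\emph{general self-adjoint} scheme is defined in the same way, subject to
$c_{-q}(x+q)=c_q(x)$. The obstruction requires less than this. We say that
$\cL$ is \emph{of irreducible type} if some homomorphism from the ring
generated by its coefficients to $\C$ turns it into an operator $\cL_0$ with
constant coefficients, the same polygon, and a symbol that is irreducible as a
Laurent polynomial.

Every such $\cL_0$ is itself of irreducible type. So are the general schemes,
by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}: if a morphism from an
irreducible complex variety to an affine space has an image of dimension at
least two, then the preimage of a generic affine hyperplane is reduced and
irreducible. We apply it on $(\C^*)^2$ to the map with components
$\xi^{q-q_0}$, where $q_0\in\cS$ is fixed, or with components $\xi^q+\xi^{-q}$
in the self-adjoint case.

\begin{theorem}
\label{obs}
Suppose that a regular scheme $\cL$ of irreducible type has a DT with generic
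data onto a scheme $\cL'$. Then the polygon of $\cL'$ is a translate of $N$.
Moreover:
\begin{enumerate}
\item[(a)] For fundamental data, $I=0$.
\item[(b)] For Moutard data, $I=1$. If $N=[-1,1]^2$, then no coefficient of
$\cL'$ at the midpoint of a side vanishes identically.
\end{enumerate}
\end{theorem}

In the classification we assume that the differences of points of $\cS$
generate $\Z^2$. Otherwise the scheme splits into independent schemes on the
cosets of a sublattice.

\begin{theorem}
\label{class}
\begin{enumerate}
\item[(a)] The general self-adjoint scheme with stencil $\cS$ has a DT with
generic Moutard data onto a scheme with the same stencil if and only if $\cS$
is, up to $GL_2(\Z)$, the 5-point, the 7-point or the 9-point stencil.
\item[(b)] The general scheme with stencil $\cS$ has a DT with generic
fundamental data if and only if $I=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{class}, given Theorem \ref{obs}]
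(a) \emph{Necessity.} We list the centrally symmetric polygons with $I=1$. Two
consecutive boundary lattice points of such a polygon form a basis of $\Z^2$,
so we may assume that $\pm(1,0)$ and $\pm(0,1)$ lie on the boundary. After
changes of sign and an exchange of the axes, any further nonzero lattice point
of $N$ is $(i,j)$ with $i\ge j\ge1$. If $j\ge2$, then $(1,1)$ is interior. If
$j=1$ and $i\ge3$, then $(1,0)$ is interior. If $(i,j)=(2,1)$, then $N$
contains the parallelogram with vertices $\pm(2,1),\pm(0,1)$. This
parallelogram is equivalent to $[-1,1]^2$ and has area $4$, so it equals $N$ by
Minkowski's theorem. In the remaining cases only $\pm(1,1)$ and $\pm(1,-1)$ can
occur.

Hence $N$ is the polygon of the 5-point, 7-point or 9-point scheme. In the
first two, all boundary lattice points are vertices and so belong to $\cS$. In
the third, the midpoints belong to $\cS$ by Theorem \ref{obs}(b).

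\emph{Sufficiency.} Take $k=1$ and the transformation (\ref{CR}), (\ref{DT9}).
In the 9-point case choose the numbers $\beta_{0,n}$ algebraically independent
over the field generated by $\F$ and the values of $\theta$. By (\ref{dimB}),
the values of $\theta$ in two adjacent columns are algebraically independent
over $\F(\beta)$. Hence $\theta$ and $w$ vanish nowhere. The last two terms of
(\ref{kappa}) are homogeneous of degree one in the values of $\theta$ in the
rows $n\pm1$, while the first term is nonzero and does not contain these
values. So $\kappa$ vanishes nowhere.

By (\ref{new}) and (\ref{a7}), the new scheme is regular and has the same
stencil. The flow $(H,J)$ arises from the flow of $\Omega(\psi,\theta)$ by
rerouting currents over bounded distances. So $\alpha$ equals
$\pm\Omega(\psi,\theta)$ plus a finite sum of nearby currents, all of which
vanish for $\psi=\theta$. This gives (i) and $\cT\hat\theta=0$. Since
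(\ref{CR}) expresses $\Di u$ and $\Dj u$ through nearby values of $\alpha$,
(ii) holds and the kernel is $\cK$. Surjectivity was shown in section \ref{S9}.

(b) Only sufficiency remains. A lattice polygon without interior lattice points
is equivalent, under $GL_2(\Z)$ and translations, either to the triangle with
vertices $(0,0),(2,0),(0,2)$ or to a polygon in the strip $0\le n\le1$
\cite{Rab}. In both cases we check that a transformation of a known kind
satisfies our definition. As before, $u=\psi/\theta$.

For the triangle take $k=l=1$. It is shown in \cite{N6} that
$\phi\cL\psi=\sum_{i,j}\Delta_i(g_{ij}\Delta_ju)$ for a matrix function $g$,
where $\Delta_1=\Di$ and $\Delta_2=\Dj$. Define $\psi'$ by
\[
\Delta_1\psi'=\sum_jg_{2j}\Delta_ju,\qquad
\Delta_2\psi'=-\sum_jg_{1j}\Delta_ju .
\]
This flow and the flow of $\Omega(\psi,\phi)$ have the same divergence for
every function $\psi$. For a delta function, their difference is a finitely
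supported flow without divergence, and so has a finitely supported potential.
Hence $\psi'$ is $\pm\Omega(\psi,\phi)$ plus an expression of finite range in
$\psi$.

We may add a constant $\tau$ to $g_{21}$ and subtract it from $g_{12}$, which
adds $\tau u$ to $\psi'$. Choose $\tau$ so that $\hat\theta$ is mapped to zero.
Then $\det g$ is a monic quadratic polynomial in $\omega_{11}$, and vanishes
nowhere. Solving for $\Delta_ju$ gives (ii), surjectivity, and the new scheme,
whose matrix is $g^T/\det g$. It is regular, because the vertex coefficients of
$\sum\Delta_ig_{ij}\Delta_j$ are $\sum g_{ij}$ and shifts of $g_{11}$ and
$g_{22}$.

For the strip take $k=0$, $l=1$ and a transformation of Wronskian type, cf.\
\cite{MS}. We may write $\cL\psi=\mathcal Au+\mathcal BT_nu$, where
$\mathcal A=\sum_{i=0}^pA_iT_m^i$ and $\mathcal B=\sum_{i=0}^{p'}B_iT_m^i$ with
$p\ge1$, $p'\ge0$. The function $c=\sum A_i=-\sum B_i$ vanishes nowhere,
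because the values of $\theta$ in a row are algebraically independent. Write
$\mathcal A=c+\mathcal A_1\Di$ and $\mathcal B=-c+\mathcal B_1\Di$. The scheme
becomes
\[
\Di u=\psi',\qquad \Dj u=c^{-1}(\mathcal A_1+\mathcal B_1T_n)\psi' .
\]
The compatibility condition is a scheme for $\psi'$ with the same polygon. Its
vertex coefficients are $A_0/c$, $B_0/c$ and shifts of $A_p/c$, $B_{p'}/c$, so
it is regular. The displayed system gives (i), (ii) and surjectivity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solutions in half-planes and in distant regions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{SH}

This section concerns a single regular scheme. For a primitive integer linear
form $\nu$ and $j\in\Z$, let $V^\nu_j$ be the space of solutions that vanish on
the half-plane $\nu\le j$, and let $V^\nu=\bigcup_jV^\nu_j$. Let $d_\nu$ be the
lattice length of the face of $N$ on which $\nu$ is maximal, so that $d_\nu=0$
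if this face is a vertex. Then
\begin{equation}
\label{graded}
\dim V^\nu_{j-1}/V^\nu_j=d_\nu .
\end{equation}
Indeed, on the line $\nu=j$ an element of $V^\nu_{j-1}$ satisfies a recurrence
of order $d_\nu$ with nonzero extreme coefficients. Any solution of this
recurrence extends to the following lines, where one solves recurrences of the
same kind with a right-hand side. The construction also shows that the
quotients $V^\nu_j/V^\nu_{j'}$ have bases of $\F$-valued solutions.

For $\chi\in V^\nu$ we always normalize the potentials so that they vanish
where $\nu$ is sufficiently negative. This defines a lift $\hat\chi\in\hat V$.

Number the sides of $N$ counterclockwise by $e\in\Z/E\Z$. Let $\nu_e$ be the
primitive outward normal form of the side $e$, let $h_e=\max_N\nu_e$, and let
$v_e$ be the common vertex of the sides $e$ and $e+1$. We write $V^e_j$ for
$V^{\nu_e}_j$. Given $y\in\Z^2$ and $t\in\Z$, put
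\[
j_e=\nu_e(y)+th_e,\qquad \cH_e=\{\nu_e>j_e\},\qquad
\Gamma_e=\cH_e\cap\cH_{e+1}.
\]
The operator $\cL$ maps the functions supported in the cone $\Gamma_e$
bijectively onto those supported in $\Gamma_e-v_e$. To see this, solve
$\cL\zeta(x)=g(x)$ for $\zeta(x+v_e)$, by induction on $\nu_e+\nu_{e+1}$. We
denote the inverse by $G_e$. By uniqueness it does not depend on $y$ and $t$.
For finitely supported $g$, the functions
\[
\chi^e_g=G_eg-G_{e-1}g
\]
belong to $V^e$, and $\sum_e\chi^e_g=0$. Finally, put
\[
\Pi=\{x:\ \nu_e(x)\le j_e\ \text{for all } e\},\qquad
\Pi^*=\{x:\ \nu_e(x)>j_e-h_e\ \text{for all } e\}.
\]
Thus $\Pi=y+tN$ for $t\ge0$, and $\Pi$ is empty for $t<0$. Likewise
$\Pi^*=y-(1-t)\operatorname{int}N$ for $t\le0$, and $\Pi^*$ is empty for $t>0$.

\begin{lemma}
\label{cech}
The image of the sum map $\bigoplus_eV^e_{j_e}\to V$ consists of the solutions
that vanish on $\Pi$. Its kernel consists of the tuples $(\chi^e_g)$ with $g$
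supported in $\Pi^*$. For $t=0$, the kernel has dimension $I$ and the cokernel
has dimension $1$.
\end{lemma}

\begin{proof}
For each $x$, the set $\{e:x\in\cH_e\}$ is a cyclic interval, possibly empty or
full. Indeed, let $z\in\mathbb R^2$ be an interior point of $N$. The condition
$x\in\cH_e$ reads $\nu_e(x-y-tz)/(h_e-\nu_e(z))>t$, and the forms
$\nu_e/(h_e-\nu_e(z))$ are the consecutive vertices of a convex polygon, the
polar of $N-z$. Taking partial sums along this interval at each point $x$, we
obtain:
\begin{quote}
$(*)$ If $f^e$ is supported in $\cH_e$ and $\sum f^e=0$, then
$f^e=\zeta^e-\zeta^{e-1}$ with $\zeta^e$ supported in $\Gamma_e$.
\end{quote}

Elements of the image vanish on $\Pi$. Conversely, let $\psi\in V$ vanish on
$\Pi$, and write $\psi=\sum f^e$ with $f^e$ supported in $\cH_e$. Statement
$(*)$, with $t-1$ in place of $t$, gives $\cL f^e=g^e-g^{e-1}$ with $g^e$
supported in $\Gamma_e-v_e$. The functions $f^e-G_eg^e+G_{e-1}g^{e-1}$ lie in
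$V^e_{j_e}$, and their sum is $\psi$.

If $g$ is supported in $\Pi^*$, then $(\chi^e_g)$ lies in the kernel.
Conversely, let $(\chi^e)$ lie in the kernel, and write
$\chi^e=\zeta^e-\zeta^{e-1}$ by $(*)$. The function $g=\cL\zeta^e$ does not
depend on $e$, so it is supported in $\Pi^*$, and $\chi^e=\chi^e_g$.

Let $t=0$. If all the $\chi^e_g$ vanish, the functions $G_eg$ coincide. They
are then supported in $\bigcap\cH_e=\emptyset$, so $g=0$. Hence the kernel has
dimension $|\Pi^*|=I$. Since $\Pi=\{y\}$, the cokernel has dimension $1$ by
(\ref{dimB}).
\end{proof}

\begin{lemma}
\label{flux}
If $\chi^e\in V^e$ are not all zero and $\sum\chi^e=0$, then the constant
$\sum_e\Omega(\chi^e,\phi)$ is a nonzero linear function of
$\phi\in V^\dagger$.
\end{lemma}

\begin{proof}
We can choose $y$ and $t$ so that all the $j_e$ are as negative as we wish. By
Lemma \ref{cech}, $\chi^e=\zeta^e-\zeta^{e-1}$, where $\zeta^e=G_eg$ and $g$ is
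finitely supported. The flow of the pair $(\zeta^e,\phi)$ has divergence
$g\phi$ and is supported within a bounded distance of $\Gamma_e$.

Follow a very large circle counterclockwise through the cells, and let $z_e$ be
its point in the direction $-\nu_e$. Denote by $\Phi^e[z,z']$ the flux of the
flow of $(\zeta^e,\phi)$ through the arc from $z$ to $z'$. The potential
$\Omega(\chi^e,\phi)$ vanishes at $z_e$. So, up to an overall sign, the value
of $\sum_e\Omega(\chi^e,\phi)$ at $z_1$ is
\[
\sum_{e=2}^E\left(\Phi^e[z_1,z_e]-\Phi^{e-1}[z_1,z_e]\right)
=\Phi^E[z_1,z_E]-\sum_{e=1}^{E-1}\Phi^e[z_e,z_{e+1}].
\]
The arc from $z_e$ to $z_{e+1}$ is far from $\Gamma_e$, so
$\Phi^e[z_e,z_{e+1}]=0$ for every $e$, including $e=E$. The right-hand side is
therefore the flux through the whole circle, which is $\langle g,\phi\rangle$.
If this vanishes for all $\phi\in V^\dagger$, then $g=\cL\zeta$ with $\zeta$
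finitely supported. But then $G_eg=\zeta$ for all $e$, and all the $\chi^e$
vanish.
\end{proof}

The last lemma says that generic data behave independently in distant regions.
Fix a set $B$ as in (\ref{dimB}). The \emph{local data at $y$} are the numbers
$\Omega(\theta_i,\phi_j)(y)$ and the coordinates of $\theta_i|_{y+B}$ and
$\phi_j|_{y+B}$ in $\F$-valued bases of $V|_{y+B}$ and $V^\dagger|_{y+B}$. For
Moutard data we omit the $\phi_j$ and keep only the potentials with $i>j$.

\begin{lemma}
\label{far}
Let $\cL$ be of irreducible type, let the data be generic, and let
$\Lambda\subset\Z^2$ be finite. For all large integers $D$, the local data at
the points $Dp$, $p\in\Lambda$, are jointly algebraically independent over
$\F$.
\end{lemma}

\begin{proof}
We first show that, for large $D$, the map
\begin{equation}
\label{restr}
\hat V\to\bigoplus_{p\in\Lambda}\left(V|_{Dp+B}\oplus\C^k\right),\qquad
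\hat\psi\mapsto\left(\psi|_{Dp+B},\ \Omega(\psi,\phi_j)(Dp)\right),
\end{equation}
is onto. Use as coordinates on $\hat V$ the Cauchy data of $\psi$ and the
values of its potentials at $0$. The components of (\ref{restr}) are linear
forms in these coordinates. Their coefficients are polynomials in the
coefficients of $\cL$, the inverses of the vertex coefficients, and the Cauchy
data of the $\phi_j$. The rank cannot increase under specialization, and by
(\ref{dimB}) the dimension of the target does not change. So it suffices to
treat $\cL=\cL_0$ and $\phi_j=\eta_j^{-x}$, where the $\eta_j$ are distinct
smooth points of the irreducible curve
$\mathcal C=\{\xi\in(\C^*)^2:\sum_qc_q\xi^q=0\}$.

For $\xi\in\mathcal C$, $\xi\ne\eta_j$, the solution $\xi^x$ has a potential of
the form $\pi_j(\xi)\,\xi^x\eta_j^{-x}$, where $\pi_j$ is regular on
$\mathcal C\setminus\{\eta_j\}$. The function $\pi_j$ has a pole at $\eta_j$.
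Otherwise the flow would tend to zero as $\xi\to\eta_j$, whereas at
$\xi=\eta_j$ it is the constant flow $\sum_qq\,c_q\eta_j^q$, which is nonzero
at a smooth point. Consequently the $\pi_j$ and the monomials $\xi^x$,
$x\in B$, span a space of functions on $\mathcal C$ of dimension
$\dim V|_B+k$. Let $\{f_i\}$ be a basis of this space. We must show that the
functions $f_i\,\xi^{Dp}$ are linearly independent on $\mathcal C$.

No monomial other than $1$ is constant on $\mathcal C$, because $N$ is not a
segment. Hence there is a smooth point different from the $\eta_j$, with local
parameter $\tau$, at which the numbers $\varkappa_p=d\log\xi^p/d\tau$,
$p\in\Lambda$, are distinct. Choose the basis so that
$f_i=\tau^{n_i}(1+O(\tau))$ with distinct $n_i$. As $D\to\infty$,
\[
D^{n_i}f_i(\tau/D)\,\frac{\xi(\tau/D)^{Dp}}{\xi(0)^{Dp}}\longrightarrow
\tau^{n_i}e^{\varkappa_p\tau}
\]
locally uniformly in $\tau$. The limits are linearly independent, and hence so
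are the functions $f_i\,\xi^{Dp}$ for large $D$. Thus (\ref{restr}) is onto.

Linearly independent linear forms in algebraically independent variables are
algebraically independent. For fundamental data, apply (\ref{restr}) first to
$\cL^\dagger$, without potentials, which deals with the $\phi_j$. Then apply it
to the $\hat\theta_i$, over the field generated by $\F$ and the values of the
$\phi_j$. For Moutard data, apply it successively for $i=1,\dots,k$ to
$\theta_i$ and its potentials $\Omega(\theta_i,\theta_j)$, $j<i$, over the
field generated by $\F$ and the data with smaller indices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Operators that admit no Darboux transformation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{SN}

We now prove Theorem \ref{obs}. A DT attaches boundedly many parameters to each
lattice line parallel to a side of $N$. A grid of $M^2$ distant regions meets
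only $O(M)$ such lines, so in one of the regions the data are generic with
respect to these parameters. There, Lemma \ref{cech} for $\cL'$ forces a
generic matrix to have both a kernel and a cokernel. This can happen only for a
skew-symmetric matrix of odd order, which corresponds to Moutard data and
$I=1$.

\medskip\noindent
\emph{Step 1: the DT preserves half-planes.}
Fix $t_0\ge l$. By (\ref{dimB}) and genericity, the $\theta_i$ are linearly
independent on every square $U_{t_0}(x)$. Let $\nu$ be a primitive form. By
(i), the map $\chi\mapsto\cT\hat\chi$ sends $V^\nu_{j+C}$ into $V'^{\,\nu}_j$,
for a constant $C$ independent of $j$. It is injective, since no nonzero
element of $\cK$ vanishes on a half-plane.

Conversely, write $\psi'\in V'^{\,\nu}_j$ as $\cT\hat\psi$. By (ii), $\hat\psi$
agrees with an element of $\cK$ on each square $U_{t_0+1}(x)$ that lies deep
enough in the half-plane $\nu\le j$. Neighbouring squares give the same
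element, and we subtract it. After enlarging $C$, we get $\psi'=\cT\hat\chi$
with $\chi\in V^\nu_{j-C}$. So $\chi\mapsto\cT\hat\chi$ is a bijection
$V^\nu\to V'^{\,\nu}$, and the preimage $F^\nu_j$ of $V'^{\,\nu}_j$ satisfies
\begin{equation}
\label{sand}
V^\nu_{j+C}\subset F^\nu_j\subset V^\nu_{j-C}.
\end{equation}

By (\ref{graded}) and (\ref{sand}), the number
$\dim F^\nu_0/F^\nu_j=jd'_\nu$ differs from $jd_\nu$ by a bounded amount as
$j\to\infty$. Hence $d'_\nu=d_\nu$ for all $\nu$, and the polygon of $\cL'$ is
a translate of $N$. We renumber the equations of $\cL'$ so that its polygon is
$N$, and write $F^e_y$ for $F^{\nu_e}_{\nu_e(y)}$.

\medskip\noindent
\emph{Step 2: choice of a region.}
For Moutard data $N=-N$, so $I\ge1$. Suppose, contrary to the theorem, that
$I\ge1$ for fundamental data, or that $I\ge2$ for Moutard data. Let $z$ be an
interior lattice point of $N$. Fix a large integer $\rho$, then an integer $t$
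that is large compared with $\rho$, and let $B=t(N-z)$. The lower bounds on
$\rho$ and $t$ needed below do not depend on the position in the lattice. Let
$\Lambda=\{1,\dots,M\}^2$, and let $D$ be as in Lemma \ref{far}.

By (\ref{sand}), $F^e_y$ is determined by a subspace of
$V^e_{j-C}/V^e_{j+C}$, where $j=\nu_e(y)$. In an $\F$-valued basis, this
subspace is described by boundedly many complex numbers. Let $\E$ be the field
generated over $\F$ by these numbers, for all $e$ and all $y\in U_\rho(Dp)$,
$p\in\Lambda$. Each $\nu_e$ takes $O(M)$ values on these points. So the
transcendence degree of $\E$ over $\F$ is at most $C_1M$, where $C_1$ does not
depend on $M$ and $D$.

Take $M>C_1$. Suppose that the local data at each of the $M^2$ points $Dp$
satisfy an algebraic relation over $\E$. By Lemma \ref{far}, their joint
transcendence degree then drops by at least $M^2$ on passing from $\F$ to $\E$.
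But it can drop by at most $C_1M$. Hence \emph{at some point $y_0=Dp$ the local
data are algebraically independent over $\E$.}

\medskip\noindent
\emph{Step 3: reduction to a finite matrix.}
Let $y\in U_\rho(y_0)$. Apply Lemma \ref{cech} to $\cL'$ and the half-planes
$\nu_e>\nu_e(y)$, and transport the result by $\cT$. We find that the map
\begin{equation}
\label{big}
\Big(\bigoplus_eF^e_y\Big)\oplus\cK\to\hat V,\qquad
\big((\chi^e),\hat\theta\big)\mapsto\sum_e\hat\chi^e+\hat\theta,
\end{equation}
has a kernel of dimension $I$ and a cokernel of dimension $1$.

Put $\bar\jmath_e=\nu_e(y_0-tz)+th_e$, so that $y_0+B$ is given by the
inequalities $\nu_e\le\bar\jmath_e$. Since $t$ is large,
$V^e_{\bar\jmath_e}\subset F^e_y$, and the potentials of elements of
$V^e_{\bar\jmath_e}$ vanish at $y_0$. By Lemma \ref{cech}, (\ref{big}) maps
$\bigoplus V^e_{\bar\jmath_e}$ bijectively onto the space of all $\hat\psi$
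such that $\psi$ vanishes on $y_0+B$ and the potentials vanish at $y_0$.
Dividing by these subspaces, we obtain a map of finite-dimensional spaces with
the same kernel and cokernel:
\begin{equation}
\label{block}
\begin{pmatrix}\sigma&X_0\\ Y_0&\Omega_0\end{pmatrix}:\
\Big(\bigoplus_eF^e_y/V^e_{\bar\jmath_e}\Big)\oplus\C^l\longrightarrow
V|_{y_0+B}\oplus\C^k .
\end{equation}

We describe the blocks in $\E$-valued bases. The sum map $\sigma$ has entries
in $\E$. The columns of $X_0$ are the restrictions $\theta_i|_{y_0+B}$. The
entries of $\Omega_0$ are the numbers $\Omega(\theta_i,\phi_j)(y_0)$. The
$j$-th row of $Y_0$ is $(\chi^e)\mapsto\sum_e\Omega(\chi^e,\phi_j)(y_0)$. By
(\ref{sand}), each of these potentials vanishes at a point whose distance from
$y_0$ is bounded independently of $t$. So, for large $t$, the entries of this
row are $\E$-linear forms in $\phi_j|_{y_0+B}$.

Let $\E'$ be generated over $\E$ by the values of the $\theta_i$ and $\phi_j$
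on $y_0+B$. Eliminating the invertible part of $\sigma$ reduces (\ref{block})
to
\[
\begin{pmatrix}0&X\\ Y&\Omega_0+W_0\end{pmatrix}:\
\ker\sigma\oplus\C^l\longrightarrow\coker\sigma\oplus\C^k ,
\]
where $X$ and $Y$ are induced by $X_0$ and $Y_0$, and the entries of $X$, $Y$,
$W_0$ lie in $\E'$.

By Step 2, the entries of $X$ are algebraically independent over $\E$. The same
is true of $Y$. Indeed, by Lemma \ref{cech} each element of $\ker\sigma$ is
represented by a tuple with $\sum\chi^e=0$. By Lemma \ref{flux}, a basis of
$\ker\sigma$ therefore gives linearly independent forms in $\phi_j|_{y_0+B}$.
Thus each of $X$ and $Y$ is injective or surjective. Also by Step 2, $\Omega_0$
is a generic matrix over $\E'$ for fundamental data, and a generic
skew-symmetric matrix over $\E'$ for Moutard data.

Let $W:\ker X\to\coker Y$ be induced by $\Omega_0+W_0$. Then
\begin{equation}
\label{count}
\dim\ker Y+\dim\ker W=I,\qquad \dim\coker X+\dim\coker W=1 .
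\end{equation}

\medskip\noindent
\emph{Step 4: $W$ is onto.}
Suppose it is not. Then $Y$ is not onto, so $Y$ is injective, and (\ref{count})
gives
\[
\dim\ker X-\dim\coker Y=I-1 .
\]
For fundamental data this number is nonnegative. Since $\Omega_0$ is generic,
$W$ is then onto, which is a contradiction.

For Moutard data the number is positive. Let $Z_1=\ker X$, and let
$Z_2\subset\C^k$ be the annihilator of the image of $Y$. Then
$\dim Z_1>\dim Z_2$, and $W$ is the restriction of the bilinear form
$\Omega_0+W_0$ to $Z_2\times Z_1$.

There is a skew form of rank $\dim Z_2$ on $Z_2\times Z_1$. To construct it,
extend a basis of $Z_1\cap Z_2$ by vectors $a_1,\dots,a_h$ to a basis of $Z_2$,
and by vectors $b_0,b_1,\dots,b_h$ to an independent set in $Z_1$. All these
vectors together are independent. Pair $a_i$ with $b_i$ for $i\ge1$. Add a
symplectic form on $Z_1\cap Z_2$ if its dimension is even, and on
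$(Z_1\cap Z_2)\oplus\C b_0$ if it is odd.

It follows that some minor of $W$ of order $\dim Z_2$, as a polynomial in the
independent entries of $\Omega_0$, has a nonzero part of top degree. This minor
does not vanish, so $W$ is onto, which is again a contradiction.

\medskip\noindent
\emph{Step 5: the contradiction.}
By Step 4 and (\ref{count}), $X$ is not onto. Hence $X$ is injective. Since $W$
is onto, $Y$ is then onto. In other words, for every $y\in U_\rho(y_0)$:
\begin{enumerate}
\item[(A)] no nonzero combination of the $\theta_i$ lies in $\sum_eF^e_y$;
\item[(B)] every constant tuple $(0,\mathbf c)\in\hat V$, $\mathbf c\in\C^k$,
has the form $\sum_e\hat\chi^e$ with $\chi^e\in F^e_y$.
\end{enumerate}

Let $k\ge1$ and $\mathbf c\ne0$. For $\chi\in F^e_y$, the function
$\cT\hat\chi$ vanishes at $y$. So by (B), $\cT(0,\mathbf c)$ vanishes on
$U_\rho(y_0)$. For $\rho\ge t_0+R$, condition (ii) shows that $(0,\mathbf c)$
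agrees with an element of $\cK$ on $U_{t_0}(y_0)$. This is impossible, because
the $\theta_i$ are linearly independent there.

Let $k=0$, so that $l\ge1$. By Lemma \ref{cech}, $\theta_1=\sum\chi^e$ with
$\chi^e\in V^e_{\nu_e(y_0)-h_e}$. Then $\sum\cT\chi^e=0$. By (\ref{sand}) and
Lemma \ref{cech} for $\cL'$, we have $\cT\chi^e=\chi'^{\,e}_g$, where $g$ is
supported within a distance of $y_0$ that is bounded independently of $\rho$.
Let $x$ be a point of this support and put $y=x+z$. For large $\rho$ we have
$y\in U_\rho(y_0)$. Since $x\in y-\operatorname{int}N$, the solutions
$\chi'^{\,e}_{\delta_x}$ have preimages in $F^e_y$. The sum of these preimages
lies in $\ker\cT=\cK$, and so is zero by (A). Summing over $x$ with the weights
$g(x)$, we get $\theta_1=0$, which is false.

This proves that $I=0$ for fundamental data and $I=1$ for Moutard data.

\medskip\noindent
\emph{Step 6: the midpoints of the square.}
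Consider Moutard data with $N=[-1,1]^2$, and suppose that the coefficient of
$\cL'$ at the midpoint of a side $e$ vanishes identically. For this side,
replace $V'^{\,e}_{\nu_e(y)}$ by
\[
\{\chi'\in V'^{\,e}_{\nu_e(y)-1}:\ \chi'(y)=0\},
\]
and replace $F^e_y$ by the preimage of this space. By (\ref{graded}), the new
space is larger by one dimension. Its elements still vanish at $y$, so the
image of (\ref{big}) is unchanged, and the kernel of (\ref{big}) now has
dimension $2$.

The recurrence on the line $\nu_e=\nu_e(y)$ links only points two steps apart.
The new space therefore depends only on this line and on the parity of the
position of $y$ on it. So the count of parameters in Step 2 remains valid, and
Steps 3--5 apply with $2$ in place of $I$. They give a contradiction, which
completes the proof of Theorem \ref{obs}. \qed

\end{document}
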